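\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ten}{\otimes}
\newcommand{\E}{{\mathcal E}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the non-commutative Doob inequality]
{A short proof of Doob's inequality for non-commutative martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Junge's dual Doob inequality in the form
\[ \Big\|\sum_n E_n(x_n)\Big\|_p\le p^2\,\Big\|\sum_n x_n\Big\|_p ,
   \qquad x_n\ge 0,\quad 1\le p<\infty , \]
and hence of his maximal inequality. The key step is a computation with a
Gram matrix, which shows that doubling $p$ multiplies the best constant by at
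most $4$. The proof is the same for traces and for arbitrary normal faithful
states. The constant $p^2$ was conjectured by Sukochev and Zhou.
\end{abstract}

\maketitle

\noindent{\bf Introduction:}

A sequence of positive operators usually has no supremum, but it may still
have a common upper bound of small norm. Junge \cite{J} proved that Doob's
maximal inequality holds for non-commutative martingales in this sense. He
derived it from the estimate
\[ \Big\|\sum_n E_n(x_n)\Big\|_p\le c_p\,\Big\|\sum_n x_n\Big\|_p
   \tag{$DD_p$} \]
for increasing conditional expectations $E_n$ and positive $x_n$, whose
commutative form goes back to Burkholder, Davis and Gundy \cite{BDG}.

\medskip

Several proofs are known. The original one uses complex interpolation for
$p\le2$. For $p>2$ it combines Hilbert $C^*$-modules with the Stein
inequality of Pisier and Xu \cite{PX}. Junge and Xu \cite{JX3} later obtained
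the maximal inequality from Cuculescu's weak type estimate \cite{Cu} and a
Marcinkiewicz theorem for non-commutative maximal norms; see also Dirksen
\cite{Di}. Jiao, Os\c{e}kowski and Wu \cite{JOW} use good-$\lambda$
inequalities. These later arguments give $c_p=O(p^2)$, which is the right
order by \cite{JX2}. They need a trace, and general states are then reached
through Haagerup's reduction theorem \cite{HJX}.

For $p\le2$ there is a much easier way. Sukochev and Zhou \cite{SZ}, refining
an argument of \cite{JX1}, showed that the classical telescoping proof (see
\cite{AM}) works for operators and gives $c_p=p$. It stops at $p=2$, because
$s\mapsto s^{p-1}$ is not operator monotone for $p>2$. A substitute for
monotonicity is available \cite[Lemma 2.3]{GHR}, but it is itself deduced from
Doob's inequality. Thus the difficulty of the theorem lies in the range $p>2$.

\medskip

We remove this difficulty by proving
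\[ c_{2p}\le 4\,c_p . \]
Here is the idea. If $a_n=E_n(x_n)^{1/2}$, then $\sum_nE_n(x_n)$ has the same
norm as the Gram matrix $[a_ia_j]$. This norm is at most twice that of the
lower triangular part $t$ of the matrix. Finally, $t^*t$ is dominated by a sum
of conditional expectations for a filtration of a matrix algebra, and to this
sum we apply $(DD_p)$ at half the exponent. No interpolation, weak type
estimate or earlier martingale inequality is needed, and neither is the
boundedness of the triangular projection.

\medskip

To state the results, let $N$ be a von Neumann algebra with a normal faithful
state $\phi$. By a \emph{filtration} we mean an increasing sequence $(N_n)$ of
unital von Neumann subalgebras with normal conditional expectations
$E_n:N\to N_n$ such that $\phi\circ E_n=\phi$. We write $L_p(N)$ for
Haagerup's space and $p'$ for the index conjugate to $p$. If $\phi=\tau$ is a
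trace, one may read $L_p(N,\tau)$ for $L_p(N)$ and $\tau$ for $\tr$
throughout.

\begin{theorem}\label{dd}
Let $1\le p<\infty$. For every filtration and every sequence $(x_n)$ in
$L_p(N)_+$,
\[ \Big\|\sum_n E_n(x_n)\Big\|_p\le p^2\,\Big\|\sum_n x_n\Big\|_p . \]
\end{theorem}

From now on $c_p$ denotes the least constant for which $(DD_p)$ holds for
\emph{all} $(N,\phi)$, all filtrations and all finite positive sequences.

\begin{theorem}\label{doob}
Let $1<p\le\infty$ and $x\in L_p(N)$. There are $a,b\in L_{2p}(N)_+$ and
contractions $y_n\in N$ with
\[ E_n(x)=ay_nb\quad\text{for all }n,\qquad
   \|a\|_{2p}\|b\|_{2p}\le c_{p'}\|x\|_p\le (p')^2\|x\|_p . \]
If $x\ge0$, one can take $a=b$ and $y_n\ge0$, so that $E_n(x)\le a^2$ for
all $n$.
\end{theorem}

Apart from the value of the constant, these are Theorems 0.1 and 0.2 of
\cite{J}, in the non-tracial generality in which they are proved there. The
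bound $c_p\le p^2$ confirms the conjecture in the closing remarks of
\cite{SZ}.

\medskip

Section 1 lists the standard facts we use. Section 2 contains the argument of
\cite{SZ} for $p\le2$ and a Hahn--Banach argument modelled on the one in
\cite{J}. We claim no novelty for either, and prove both in full. The new step
is Proposition \ref{double} in section 3. Doubling the exponent is an old
device, used by Cotlar \cite{Co} for the Hilbert transform, by Gohberg and
Krein \cite{GK} for Volterra operators and by Pisier and Xu \cite{PX} for the
Burkholder--Gundy inequalities. The link between matrix filtrations and
triangular truncation is also known: in \cite{JX2} it gives the \emph{lower}
bound for $c_p$. We use it for the upper bound. Section 4, which is not needed
for the two theorems, determines $c_p$ exactly when $p$ is a power of $2$.

\section{\bf Notation and standard facts}

For (A) and (B) we refer to \cite{Te,PX2}, and for (C) to
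\cite[Section 2]{JX1}.

\medskip\noindent{\bf (A)}
The spaces $L_p(N)$, $0<p\le\infty$, lie in a common $*$-algebra of measurable
operators. We have $L_\infty(N)=N$ and $\|x\|_p^p=\tr(|x|^p)$ for $p<\infty$.
If $x=u|x|$ is the polar decomposition of $x\in L_p(N)$, then $u\in N$ and
$|x|^\alpha\in L_{p/\alpha}(N)$ for $\alpha>0$. H\"older's inequality holds,
and
\[ \|x^*x\|_p=\|xx^*\|_p=\|x\|_{2p}^2\qquad (x\in L_{2p}(N)). \]
If $0\le x\le y$ and $0<\alpha\le1$, then $x^\alpha\le y^\alpha$.

\medskip\noindent{\bf (B)}
For $1\le p<\infty$ the pairing $\tr(xy)=\tr(yx)$ identifies $L_p(N)^*$ with
$L_{p'}(N)$. An element $x\in L_p(N)$ is positive if and only if
$\tr(xy)\ge0$ for all $y\in L_{p'}(N)_+$, and in that case
\[ \|x\|_p=\sup\{\tr(xy): y\ge0,\ \|y\|_{p'}\le1\}. \]
In particular $0\le x\le z$ implies $\|x\|_p\le\|z\|_p$.

\medskip\noindent{\bf (C)}
The spaces $L_p(N_n)$ form an increasing sequence of subspaces of $L_p(N)$,
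and the inclusions respect products, adjoints and powers. For $p\ge1$, $E_n$
extends to a positive contractive projection of $L_p(N)$ onto $L_p(N_n)$. It
preserves $\tr$ on $L_1(N)$, and
\begin{equation}\label{module}
 E_n(axb)=aE_n(x)b
\end{equation}
for $a\in L_q(N_n)$, $b\in L_r(N_n)$, $x\in L_s(N)$ with
$\frac1q+\frac1r+\frac1s\le1$. Consequently $\tr(E_n(x)y)=\tr(xE_n(y))$ for
$x\in L_p(N)$ and $y\in L_{p'}(N)$.

\medskip\noindent{\bf (D)}
Let $M_m$ be the algebra of $m\times m$ matrices, with matrix units $e_{ij}$
and usual trace $\Tr$. We give $M_m\ten N$ the state $\frac1m\Tr\ten\phi$.
Then
\[ L_p(M_m\ten N)=M_m\ten L_p(N), \]
with the usual matrix operations and with trace $\Tr\ten\tr$. If $F$ is a
trace preserving conditional expectation on $M_m$, then $F\ten E_n$ is a state
preserving conditional expectation, and its extension to $M_m\ten L_p(N)$ is
again $F\ten E_n$.

For a trace this is clear, and the normalization of the trace does not affect
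$(DD_p)$. In general, the modular group of the product state is
$\mathrm{id}\ten\sigma_t^\phi$, so the crossed product defining $L_p$ is
simply tensored with $M_m$. The density of the product state is a multiple of
$1\ten D$, where $D$ is the density of $\phi$. The last assertion follows,
since the extension in (C) is given on a dense subspace by
$E_n(D^{1/2p}xD^{1/2p})=D^{1/2p}E_n(x)D^{1/2p}$, $x\in N$.

\section{\bf The dual inequality for $1\le p\le2$ and the duality argument}

We begin with the telescoping argument of \cite[Theorem 2]{SZ}, which needs no
change for states.

\begin{lemma}\label{base}
If $1\le p\le2$, then $c_p\le p$.
\end{lemma}

\begin{proof}
For $p=1$ both norms in $(DD_1)$ equal $\sum_n\tr(x_n)$. Let $1<p\le2$ and
$x_1,\dots,x_m\in L_p(N)_+$. Put $S_0=0$ and
$S_n=\sum_{k\le n}E_k(x_k)\in L_p(N_n)_+$. The inequalities of H\"older and
Young give
\[ p\tr(S_{n-1}S_n^{p-1})\le\|S_{n-1}\|_p^p+(p-1)\|S_n\|_p^p . \]
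Since $S_n^{p-1}\in L_{p'}(N_n)$ and $S_n^{p-1}\le S_m^{p-1}$, it follows that
\[ \|S_n\|_p^p-\|S_{n-1}\|_p^p\le p\tr\big(E_n(x_n)S_n^{p-1}\big)
   =p\tr(x_nS_n^{p-1})\le p\tr(x_nS_m^{p-1}). \]
Summing over $n$, we get
$\|S_m\|_p^p\le p\,\|\sum_nx_n\|_p\,\|S_m\|_p^{p-1}$.
\end{proof}

The next lemma passes from the dual inequality to the maximal inequality with
no loss in the constant.

\begin{lemma}\label{duality}
Let $1<p\le\infty$, suppose that $c_{p'}<\infty$, and let $x\in L_p(N)$.
\begin{enumerate}
\item[i)] If $x\ge0$, there is $h\in L_p(N)_+$ with
$\|h\|_p\le c_{p'}\|x\|_p$ and $E_n(x)\le h$ for all $n$.
\item[ii)] In general, $E_n(x)=ay_nb$ with contractions $y_n\in N$ and
$a,b\in L_{2p}(N)_+$ such that $\|a\|_{2p}\|b\|_{2p}\le c_{p'}\|x\|_p$. If
$x\ge0$, one can take $a=b$ and $y_n\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) For $p=\infty$ take $h=\|x\|_\infty1$. For $p<\infty$ put
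$\rho=c_{p'}\|x\|_p$. The set $B=\{h\in L_p(N)_+:\|h\|_p\le\rho\}$ is weakly
compact, and each condition $E_n(x)\le h$ is weakly closed. So it suffices to
satisfy the first $m$ conditions. In the real space of self-adjoint $m$-tuples
in $L_p(N)$, the set
\[ C=\{(h-z_1,\dots,h-z_m): h\in B,\ z_n\ge0\} \]
is convex and weakly closed. If $(E_n(x))_{n\le m}\notin C$, the Hahn--Banach
theorem gives self-adjoint $w_n\in L_{p'}(N)$ with
\[ \sup_{h\in B,\ z_n\ge0}\ \sum_n\tr\big((h-z_n)w_n\big)
   <\sum_n\tr(E_n(x)w_n)=\tr\Big(x\sum_nE_n(w_n)\Big). \]
As the supremum is finite, every $w_n$ is positive. By (B), the supremum then
equals $\rho\|\sum_nw_n\|_{p'}$. By $(DD_{p'})$, the right hand side is at
most this number, a contradiction.

ii) By i) there are $a,b\in L_{2p}(N)_+$, both of norm at most
$(c_{p'}\|x\|_p)^{1/2}$, with $E_n(|x^*|)\le a^2$ and $E_n(|x|)\le b^2$ for
all $n$. If $x=u|x|$, then
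\[ \begin{pmatrix}|x^*|&x\\x^*&|x|\end{pmatrix}
   =\begin{pmatrix}u\\1\end{pmatrix}|x|\begin{pmatrix}u^*&1\end{pmatrix}\ge0 .
\]
Applying $\mathrm{id}\ten E_n$ and increasing the diagonal, we obtain
\[ Z=\begin{pmatrix}a^2&E_n(x)\\E_n(x)^*&b^2\end{pmatrix}\ge0 . \]
The two columns $\xi,\eta$ of $Z^{1/2}$ satisfy $|\xi|=a$, $|\eta|=b$ and
$\xi^*\eta=E_n(x)$. (We regard a column as a $2\times2$ matrix with second
column zero.) Their polar decompositions are $\xi=Ua$ and $\eta=Vb$, where
$U,V$ are contractive columns with entries in $N$. Take $y_n=U^*V$.

If $x\ge0$, the column with entries $E_n(x)^{1/2}$ and $(a^2-E_n(x))^{1/2}$
has modulus $a$. Its polar decomposition gives $E_n(x)^{1/2}=u_na$ with a
contraction $u_n\in N$, and we take $y_n=u_n^*u_n$.
\end{proof}

\section{\bf The dual inequality for $2\le p<\infty$}

For $1\le n\le m$ let $A_n=M_n\oplus\mathbb C^{m-n}\subset M_m$ be the span of
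the $e_{ij}$ with $i,j\le n$ or $i=j$. These unital subalgebras increase with
$n$. The trace preserving conditional expectation $F_n$ onto $A_n$ keeps the
upper left $n\times n$ corner and the diagonal, and deletes all other entries.

\begin{prop}\label{double}
For $1\le p<\infty$ we have $c_{2p}\le4c_p$.
\end{prop}

\begin{proof}
We may assume $c_p<\infty$. Given $x_1,\dots,x_m\in L_{2p}(N)_+$, put
\[ X=\sum_nx_n,\qquad S=\sum_nE_n(x_n),\qquad
   a_n=E_n(x_n)^{1/2}\in L_{4p}(N_n). \]
Consider the row matrix and the lower triangular matrix
\[ v=\sum_{j}e_{1j}\ten a_j,\qquad
   t=\sum_{1\le j\le n\le m}e_{nj}\ten a_na_j . \]
Then $vv^*=e_{11}\ten S$ and
$t+t^*=v^*v+\sum_ne_{nn}\ten a_n^2\ge v^*v$. Hence
\begin{equation}\label{gram}
 \|S\|_{2p}=\|v\|_{4p}^2=\|v^*v\|_{2p}\le2\|t\|_{2p}.
\end{equation}

To estimate $t$, we use the filtration $(A_n\ten N_n)_{n\le m}$ of
$M_m\ten N$, its conditional expectations $\E_n=F_n\ten E_n$, and the positive
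elements
\[ Y_n=v^*(1\ten x_n)v=\sum_{i,j}e_{ij}\ten a_ix_na_j\in L_p(M_m\ten N). \]
For $i,j\le n$ both $a_i$ and $a_j$ belong to $L_{4p}(N_n)$, so
\eqref{module} gives $E_n(a_ix_na_j)=a_ia_n^2a_j$. Therefore
\[ \E_n(Y_n)=\sum_{i,j\le n}e_{ij}\ten a_ia_n^2a_j
   +\sum_{i>n}e_{ii}\ten E_n(a_ix_na_i). \]
The second sum is positive, and thus
\[ t^*t=\sum_n\sum_{i,j\le n}e_{ij}\ten a_ia_n^2a_j\le\sum_n\E_n(Y_n). \]
Now $(DD_p)$ in $M_m\ten N$ and H\"older's inequality yield
\begin{equation}\label{tri}
 \|t\|_{2p}^2\le c_p\Big\|\sum_nY_n\Big\|_p
 =c_p\|v^*(1\ten X)v\|_p\le c_p\|S\|_{2p}\|X\|_{2p}.
\end{equation}
By \eqref{gram} and \eqref{tri},
$\|S\|_{2p}^2\le4c_p\|S\|_{2p}\|X\|_{2p}$. Since $\|S\|_{2p}$ is finite, this
is the assertion.
\end{proof}

\begin{proof}[Proof of Theorems \ref{dd} and \ref{doob}]
Write $p=2^kr$ with an integer $k\ge0$ and $1\le r\le2$. Lemma \ref{base} and
$k$ applications of Proposition \ref{double} give
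\[ c_p\le4^kr=p^2/r\le p^2 . \]
This is Theorem \ref{dd} for finite sequences. Applied to blocks of
consecutive terms, it shows that $\sum_nE_n(x_n)$ converges in $L_p(N)$
whenever $\sum_nx_n$ does, and the inequality passes to the limit. Theorem
\ref{doob} now follows from Lemma \ref{duality}.
\end{proof}

\section{\bf Applications}

Stein's inequality, an ingredient of the proof in \cite{J}, now becomes a
consequence, and so does the boundedness of the triangular projection. Both
implications are known, see \cite{J,JX2}; we record the constants. Let $T_m$
be the projection of $M_m$ onto the lower triangular matrices, diagonal
included, and let $\|T_m\|_q$ be its norm for the Schatten $q$-norm.

\begin{cor}\label{stein}
Let $1\le p<\infty$. Then $\|T_m\|_{2p}\le\sqrt{c_p}\le p$, and for every
finite sequence $(x_n)$ in $L_{2p}(N)$,
\[ \Big\|\Big(\sum_n|E_n(x_n)|^2\Big)^{1/2}\Big\|_{2p}
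   \le p\,\Big\|\Big(\sum_n|x_n|^2\Big)^{1/2}\Big\|_{2p}. \]
\end{cor}

\begin{proof}
For $y=[y_{ij}]\in M_m$ we have $\sum_ny^*e_{nn}y=y^*y$ and
\[ |T_m(y)|^2=\sum_n\sum_{i,j\le n}\overline{y_{ni}}\,y_{nj}\,e_{ij}
   \le\sum_nF_n(y^*e_{nn}y). \]
Also $|E_n(x_n)|^2\le E_n(|x_n|^2)$, as one sees by expanding
$E_n(|x_n-E_n(x_n)|^2)\ge0$. In both cases apply $(DD_p)$.
\end{proof}

Finally we show how little the doubling step loses. For the lower bound we
quote the estimate
\begin{equation}\label{riesz}
 \sup_m\|T_m\|_q\ge\frac1{\sin(\pi/q)},\qquad1<q<\infty .
\end{equation}
Indeed, the supremum is the completely bounded norm of the Riesz projection on
$L_q(\mathbb T)$ \cite[Section 6]{NR}, whose ordinary norm is $1/\sin(\pi/q)$
\cite{HV}. (According to the recent preprint \cite{Lo}, equality holds in
\eqref{riesz}; we do not use this.)

\begin{cor}
For $1\le p<\infty$,
\[ \frac{4}{\pi^2}\,p^2\le\frac1{\sin^2(\pi/2p)}\le c_p\le p^2 . \]
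If $p=2^k$ with an integer $k\ge0$, then $c_p=1/\sin^2(\pi/2p)$.
\end{cor}

\begin{proof}
The inequalities follow from Corollary \ref{stein} and \eqref{riesz}. For the
equality we improve the factor $2$ in \eqref{gram} by the squaring trick of
\cite{Co,GK}. If $q\in\{2,4,8,\dots\}$ and $z\in M_m\ten L_q(N)$ is strictly
lower triangular, then
\begin{equation}\label{cos}
 \|z+z^*\|_q\le2\cos(\pi/2q)\,\|z\|_q .
\end{equation}
For $q=2$ this holds because $z^2$ has trace zero. To pass from $q$ to $2q$,
note that $z^2$ is again strictly lower triangular, so
\begin{align*}
 \|z+z^*\|_{2q}^2&\le\|z^2+(z^2)^*\|_q+2\|z\|_{2q}^2\\
 &\le\big(2\cos(\pi/2q)+2\big)\|z\|_{2q}^2=4\cos^2(\pi/4q)\,\|z\|_{2q}^2 .
\end{align*}

Let $p=2^k$ and keep the notation of Proposition \ref{double}. With
$\Delta=\sum_ne_{nn}\ten a_n^2$ and $z=t-\Delta$ we have
$v^*v=z+z^*+\Delta$. Hence \eqref{cos} for $q=2p$ and \eqref{tri} give
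\[ \|S\|_{2p}\le2\cos(\pi/4p)\big(c_p\|S\|_{2p}\|X\|_{2p}\big)^{1/2}
   +3\|\Delta\|_{2p}. \]
Now repeat each $E_n$ exactly $l$ times and replace $x_n$ by $l$ copies of
$x_n/l$. This leaves $S$ and $X$ unchanged and multiplies $\|\Delta\|_{2p}$ by
$l^{\frac1{2p}-1}$. Letting $l\to\infty$, we obtain
\[ c_{2p}\le4\cos^2(\pi/4p)\,c_p
   =\frac{\sin^2(\pi/2p)}{\sin^2(\pi/4p)}\,c_p . \]
Since $c_1=1$, induction on $k$ gives $c_p\le1/\sin^2(\pi/2p)$.
\end{proof}

\medskip
\noindent 2020 Mathematics Subject Classification: 46L53, 46L52, 60G42.\\
Key-words: Doob's inequality, non-commutative martingales, triangular
truncation.

\end{document}
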